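\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Analytic dependence on the competition parameter in mean field games of production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graber and Laurel proved that the equilibrium of a mean field game of exhaustible resource production is smooth in the competition parameter $\eps$ for small $\eps$, and conjectured that its Taylor series diverges. We prove that the series converges, with an explicit radius of optimal order in the noise. For the original demand coefficient of Chan and Sircar, the equilibrium is real analytic on all of $[0,\infty)$. For the coefficient used by Graber and Laurel, the same holds when the noise is large, and for arbitrary noise there are analytic branches away from a locally finite set of parameters. An example shows that this exceptional set cannot be removed.
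\end{abstract}

\maketitle

\section{Introduction}

This article concerns the forward-backward system
\begin{equation}\label{sys}
\begin{cases}
(i)& u_t+\frac{\sigma^2}{2}u_{xx}-ru+F^2=0,\\
(ii)& m_t-\frac{\sigma^2}{2}m_{xx}-(Fm)_x=0,\\
(iii)& m(x,0)=m_0(x),\quad u(x,T)=u_T(x),\\
(iv)& u(0,t)=m(0,t)=0,
\end{cases}
\qquad F=\tfrac12\big(a(t)-u_x\big),
\end{equation}
for $x\ge0$ and $0\le t\le T$. The coupling is through the price level
\begin{equation}\label{price}
a(t)=\frac{2+\eps\xi(t)P(t)}{2+\eps\xi(t)\rho(t)},\qquad P(t):=\int_0^\infty u_xm\,dx,
\end{equation}
where $\xi:[0,T]\to[0,1]$ is smooth and $\xi(T)=0$. We treat two choices of $\rho$:
\[
\rho=1\qquad\text{or}\qquad \rho=\eta(t):=\int_0^\infty m\,dx .
\]

Here $m$ is the density of firms holding stock $x$, $F$ is their production rate, and $\eps$ is the substitutability of their goods. A firm exits when its stock vanishes. The choice $\rho=1$ gives the system of Graber and Laurel \cite{GL}. The choice $\rho=\eta$ gives the original coefficient of Chan and Sircar \cite{CS}, with the cutoff $\xi$ inserted. In terms of the total production $Q=\int_0^\infty Fm\,dx=\frac12(a\eta-P)$, Equation \eqref{price} reads
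\begin{equation}\label{price2}
a=1-\eps\xi\Big(Q+\tfrac12(\rho-\eta)a\Big).
\end{equation}
Thus for $\rho=1$ the firms that have left continue to depress the price.

Chan and Sircar proposed to compute the equilibrium from the expansion
\begin{equation}\label{series}
(u,m)=\sum_{k\ge0}\eps^k\big(u^{[k]},m^{[k]}\big),
\end{equation}
whose coefficients solve decoupled equations. By \cite[Theorem 1.1]{GL}, the solution for $\rho=1$ is infinitely differentiable on an interval $[0,\eps_0]$, so that \eqref{series} is an asymptotic expansion. Their $\eps_0$ is less than $2/9$ and is exponentially small in $T$. They conjecture that \eqref{series} diverges \cite[Section 1 and Remark 4.1]{GL}.

We disprove this conjecture. We also decide whether the smallness of $\eps$ can be dropped: it can for $\rho=\eta$, and in general it cannot for $\rho=1$. The second question depends on the linearized system
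\begin{equation}\label{lin}
\begin{cases}
(i)& w_t+\frac{\sigma^2}{2}w_{xx}-rw+F(h-w_x)=0,\\
(ii)& \mu_t-\frac{\sigma^2}{2}\mu_{xx}-(F\mu)_x=\frac12\big((h-w_x)m\big)_x,\\
(iii)& (2+\eps\xi\rho)h=\eps\xi\big(\int_0^\infty(w_xm+u_x\mu)\,dx-a\dot\rho\big),\\
(iv)& \mu(x,0)=w(x,T)=w(0,t)=\mu(0,t)=0,
\end{cases}
\end{equation}
where $\dot\rho=0$ if $\rho=1$, and $\dot\rho=\dot\eta:=\int_0^\infty\mu\,dx$ if $\rho=\eta$. Our main tool for \eqref{lin} is a variance bound on $\dot\eta$ whose constant depends neither on the drift nor on $T$.

Existence for models of this kind, with uniqueness for small $\eps$, was proved in \cite{GB,GIN}. Graber and Mouzouni \cite{GM} proved uniqueness for every $\eps$ when $\rho=\eta$, on a bounded interval; see \cite{CLT} for more general Cournot prices. Graber and Sircar \cite{GS} proved differentiability in the initial measure for an infinite horizon model. For linear demand they require $\eps<2$ and a large discount rate. To our knowledge, \cite{GL} remains the strongest result on dependence on $\eps$.

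Several of our methods come from elsewhere. What we call a nondegenerate solution is a stable solution in the sense of Briani and Cardaliaguet \cite{BC}. The implicit function theorem is applied to such solutions in \cite{BLS}, and gives holomorphic dependence on small data in \cite{LMZ}. Bounding the coefficients of an expansion in BMO norms is the method of Kramkov and Pulido \cite{KP} for quadratic backward stochastic equations, cf.~\cite{Te}. Lemma \ref{arcs} follows the analytic bifurcation theory of Dancer \cite{Da} and Buffoni and Toland \cite{BT}. For bifurcation in other non-monotone mean field games, see \cite{Ci}.

Section \ref{sec:ap} reduces \eqref{sys} to an equation for $a$ and gives a priori estimates. Section \ref{sec:lin} treats \eqref{lin}. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:ex}, and two parabolic lemmas in the appendix.

\subsection{Notation}
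Fix $\alpha\in(0,1)$. All H\"older norms include the supremum norm. We set
\[
\cU=C^{2+\alpha,1+\alpha/2}([0,\infty)\times[0,T]),\qquad \cM=\cU\cap C([0,T];L^1(0,\infty)),
\]
and $\cA=\{a\in C^{\alpha/2}([0,T]):a(T)=1\}$. An integral without limits is over $x\in(0,\infty)$. We write
\[
\cL=\partial_t+\tfrac{\sigma^2}{2}\partial_x^2-F\partial_x,\qquad
\av{f}_s=\int_s^Te^{-r(t-s)}f(t)\,dt,\qquad J(t)=\int u_x^2m .
\]
The coefficient of $\eps^k$ in the Taylor series of $f$ at $\eps=0$ is $f^{[k]}$.

By \emph{Schauder theory} we mean the following result \cite[Theorem IV.5.2]{LSU}. A linear uniformly parabolic Dirichlet problem, with coefficients and source in $C^{\alpha,\alpha/2}$ and with $C^{2+\alpha}$ initial data compatible to first order, has a unique solution in $\cU$. Its norm is bounded by a constant times the norms of the source and data.

\subsection{Statement of the main results}
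We call the data \emph{admissible} if $\sigma,r,T>0$, $u_T,m_0\in C^{2+\alpha}([0,\infty))$, $u_T\ge0$, $m_0$ is a probability density, and the compatibility conditions
\[
u_T(0)=0,\qquad \tfrac{\sigma^2}{2}u_T''(0)+\tfrac14\big(1-u_T'(0)\big)^2=0,\qquad m_0(0)=m_0'(0)=m_0''(0)=0
\]
hold. The sign condition on $u_T$ is that of the existence theory \cite{GIN} invoked in \cite{GL}. No moment of $m_0$ is needed. Solutions of \eqref{sys}--\eqref{price} and of \eqref{lin} are taken in $\cU\times\cM$. A solution is \emph{nondegenerate} if \eqref{lin} has only the zero solution. Put
\[
\Lambda=\frac{1-e^{-rT}}{r}+4\|u_T\|_\infty,\qquad
\eps_*=\begin{cases}\infty&\text{if }\rho=\eta\text{ or }\Lambda\le5\sigma^2,\\ 32\sigma^2/\Lambda&\text{otherwise,}\end{cases}
\]
\[
R=\frac1{20}\min\Big\{1,\frac{\sigma^2}{T+4\|u_T\|_\infty}\Big\}.
\]

\begin{theorem}\label{main}
Let the data be admissible, and let $\rho=1$ or $\rho=\eta$.
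\begin{enumerate}
\item[(a)] For $0\le\eps<\eps_*$ there is exactly one solution. It is nondegenerate, and $\eps\mapsto(u,m)$ is real analytic from $[0,\eps_*)$ into $\cU\times\cM$. In particular, \eqref{series} has a positive radius of convergence in $\cU\times\cM$. For every $k$, the system obtained by differentiating $k$ times in $\eps$ has $\partial_\eps^k(u,m)$ as its only solution.
\item[(b)] For $0\le\eps\le R$ and every $k\ge0$,
\[
\Big\|u-\sum_{j=0}^k\eps^ju^{[j]}\Big\|_\infty\le\frac{\sigma^2}{6}\Big(\frac\eps R\Big)^{k+1},\qquad
\Big\|m-\sum_{j=0}^k\eps^jm^{[j]}\Big\|_{L^\infty_tL^1_x}\le\frac12\Big(\frac\eps R\Big)^{k+1}.
\]
\item[(c)] A solution exists for every $\eps\ge0$. Outside a locally finite set $\Sigma\subset[0,\infty)$, the number of nondegenerate solutions is finite and odd, and each of them lies on a local analytic branch. Hence on any interval where the solution is unique, as is assumed in \cite{GL}, it is nondegenerate and analytic off $\Sigma$.
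\end{enumerate}
\end{theorem}

By Taylor's formula, (a) extends the remainder estimates of \cite[Theorem 1.1]{GL} to every compact subinterval of $[0,\eps_*)$. The number $\eps_*$ does not depend on $m_0$ or $\xi$, and it stays bounded below as $T\to\infty$.

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that the following hold for all sufficiently small $\sigma>0$.
\begin{enumerate}
\item[(a)] For either choice of $\rho$, there are smooth admissible data with $T=1$ and $\|u_T\|_\infty\le8$ for which the radius of convergence of \eqref{series} in $L^\infty\times L^\infty_tL^1_x$ is at most $C\sigma^2$.
\item[(b)] For $\rho=1$, there are smooth admissible data, with $T=2$ and $u_T\le1$ concave and nondecreasing, for which no family of solutions depends continuously on $\eps\in[0,C\sigma]$. For some $\eps$ in this interval the solution is not unique.
\end{enumerate}
\end{theorem}

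So $R$ has the optimal order as $\sigma\to0$. For $\rho=1$, no $\eps_0>0$ works for all data, and $\Sigma$ cannot be omitted. We do not determine the exact order of the best $\eps_*$ for $\rho=1$: the two theorems place it between $\sigma^2$ and $\sigma$.

\section{A priori estimates}\label{sec:ap}

\subsection{The equations with a prescribed price}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{FP}
Let $F,F_x,\nu,\nu_x\in C^{\alpha,\alpha/2}$, with $\nu\in C([0,T];L^1)$, $\nu(0,\cdot)=0$ and $\nu_x(0,0)=0$. Let $\mu_0\in\{0,m_0\}$. The problem
\[
\mu_t-\tfrac{\sigma^2}{2}\mu_{xx}-(F\mu)_x=\nu_x,\qquad\mu(0,\cdot)=0,\qquad\mu(\cdot,0)=\mu_0
\]
has a unique solution in $\cM$, which depends continuously on $\nu$ in these norms. It satisfies $\|\mu\|_\infty\le C(\|\mu_0\|_\infty+\|\nu\|_\infty)$ with $C=C(\sigma,T,\|F\|_\infty)$. For $\phi\in\cU$,
\begin{equation}\label{dual}
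\frac{d}{dt}\int\phi\mu=\int(\mu\cL\phi-\nu\phi_x)-\frac{\sigma^2}{2}\phi(0,t)\mu_x(0,t).
\end{equation}
\end{lemma}

\begin{lemma}\label{given}
For each $a\in\cA$, System \eqref{sys} has a unique solution, and $a\mapsto(u,m)\in\cU\times\cM$ is real analytic. We have $m\ge0$, $0<\eta\le1$, and
\begin{gather}
0\le u\le M:=\|u_T\|_\infty+\tfrac14\|a\|_{L^2}^2,\qquad
\|u_x\|_\infty\le e^{2M/\sigma^2}\max\{\|a\|_\infty,\|u_T'\|_\infty\},\label{ubound}\\
\eta'=-\tfrac{\sigma^2}{2}m_x(0,t)\le0,\qquad P'=rP+u_x(0,t)\eta'.\label{ode}
\end{gather}
\end{lemma}

For $\eps>-2$ and $a\in\cA$ define
\[
\cG(\eps,a)=a-\frac{2+\eps\xi P}{2+\eps\xi\rho},
\]
where $P$ and $\rho$ are computed from Lemma \ref{given}. By \eqref{ode}, the fraction is analytic with values in $C^1([0,T])$. Thus $\cG$ is analytic, and $D_a\cG$ is a compact perturbation of the identity on $\{h\in C^{\alpha/2}:h(T)=0\}$.

Zeros of $\cG$ give solutions of \eqref{sys}--\eqref{price}. Conversely, let $(u,m)$ be a solution. The strong maximum principle and $m(0,t)=0$ give $m_x(\cdot,t)\not\equiv0$ for every $t$. Equation \eqref{sys}(ii) gives $am_x\in C^{\alpha,\alpha/2}$, so $a\in\cA$. In the same way, \eqref{lin}(ii) gives $h\in C^{\alpha/2}$. Hence solutions of \eqref{lin} correspond to elements of $\ker D_a\cG$, and \emph{a solution is nondegenerate exactly when $D_a\cG$ is invertible}.

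\subsection{Energy estimates}

\begin{proposition}\label{energy}
Every solution satisfies the following for all $s\in[0,T]$.
\begin{enumerate}
\item[(a)] If $\eps\ge0$, then $\av{J}_s$ and $\av{a^2\eta}_s$ are at most $(1+\eps/2)\Lambda$.
\item[(b)] If $\eps\ge0$, $\rho=1$ and $\Lambda\le5\sigma^2$, then $\av{a^2}_s\le\frac{40}{3}\sigma^2$.
\item[(c)] If $|\eps|\le\frac12$, then $\av{J}_s\le9\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{sys}(i) can be written as
\begin{equation}\label{Lu}
\cL u=ru-\tfrac14(a^2-u_x^2).
\end{equation}
With $U(t)=\int um\ge0$, formula \eqref{dual} gives the usual energy identity (cf.~\cite{GB})
\begin{equation}\label{en}
U(s)=e^{-r(T-s)}U(T)+\tfrac14\av{a^2\eta-J}_s,\qquad\text{so}\qquad\av{J}_s\le\av{a^2\eta}_s+4\|u_T\|_\infty .
\end{equation}
For $\eps\ge0$ we have $a=1-\beta+\beta P/\rho$ with $\beta=\frac{\eps\xi\rho}{2+\eps\xi\rho}\in[0,\frac{\eps}{2+\eps}]$. Since $P^2\le\eta J$ and $\eta\le\rho$, convexity gives
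\[
a^2\eta\le1+\frac{\eps}{2+\eps}J .
\]
Inserting this in \eqref{en} yields $\av J_s\le\Lambda+\frac\eps{2+\eps}\av J_s$. Both bounds in (a) follow. The identity in \eqref{en} also gives $U\le\Lambda/4$.

For (b), Equation \eqref{Lu} and $u\ge0$ imply $\cL(u^2)\ge ru^2-\frac12a^2u+\sigma^2u_x^2$. By \eqref{dual},
\[
\sigma^2\av J_s\le\|u_T\|_\infty^2+\tfrac\Lambda8\av{a^2}_s .
\]
For $\rho=1$ we have $a^2\le1+J$. Since $\|u_T\|_\infty\le\frac54\sigma^2$, we obtain $\av{a^2}_s\le\Lambda+\frac58\av{a^2}_s$, which proves (b).

Finally, for all $\eps\ge-\frac12$, Equation \eqref{price} gives
\begin{equation}\label{aP}
|a-1|\le|\eps|(1+|P|)\le|\eps|(1+J^{1/2}).
\end{equation}
If $|\eps|\le\frac12$, then $a^2\le\frac92+\frac12J$, and (c) follows from \eqref{en}.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{compact}
For every $\bar\eps>0$, the zeros of $\cG$ in $[-\frac12,\bar\eps]\times\cA$ form a compact set.
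\end{proposition}

\begin{proof}
Constants here depend only on $\bar\eps$ and the data. Proposition \ref{energy} and \eqref{aP} bound $\|a\|_{L^2}$. By \eqref{ubound}, $\|u\|_\infty\le C$ and $\|u_x\|_\infty\le C(1+\|P\|_\infty)$. As $u_x(0,t)\ge0$, the function $e^{-rt}P$ is nonincreasing by \eqref{ode}. Hence
\[
-\|u_T'\|_\infty\le P(t)\le e^{rT}|P(0)|.
\]
For any $\zeta\in C_c^\infty(0,\infty)$, integration by parts gives
\[
|P(0)|\le\|u\|_\infty\|\zeta'\|_{L^1}+\|u_x\|_\infty\|m_0-\zeta\|_{L^1}.
\]
Fixing $\zeta$ close enough to $m_0$ in $L^1$, we get $\|P\|_\infty\le C+\frac12\|P\|_\infty$. Thus $P$, $a$, $u_x$ and $F$ are uniformly bounded. By Lemma \ref{FP}, so is $m$.

Let $\chi$ be smooth with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Put $\chi_d(x)=\chi(x/d)$ for $0<d\le\sqrt T$. Then $|\eta-\int\chi_dm|\le Cd$, and $|\frac d{dt}\int\chi_dm|\le C/d$ by \eqref{dual}. Choosing $d=|t-s|^{1/2}$ gives $|\eta(t)-\eta(s)|\le C|t-s|^{1/2}$. By \eqref{ode} and the monotonicity of $\eta$, the same bound holds for $P$. So $a$ is bounded in $C^{1/2}$, which embeds compactly in $C^{\alpha/2}$. The zero set is closed because $\cG$ is continuous.
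\end{proof}

\section{Uniqueness for the linearized system}\label{sec:lin}

Let $(w,\mu)$ solve \eqref{lin}, and set $f=\frac12(h-w_x)$ and $I(t)=\int f^2m$.

\begin{lemma}\label{mass}
For every $t\in[0,T]$,
\[
\dot\eta(t)^2\le\frac{\eta(t)(1-\eta(t))}{\sigma^2}\int_0^tI(s)\,ds .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$. Let $\psi$ solve $\cL\psi=0$ on $[0,t]$ with $\psi(0,\cdot)=0$ and $\psi(\cdot,t)=\chi$. By \eqref{dual},
\[
\int\chi\mu(t)=-\int_0^t\!\!\int\psi_xfm,\qquad\int\psi(\cdot,0)m_0=\int\chi m(t).
\]
Since $\cL(\psi^2)=\sigma^2\psi_x^2$, formula \eqref{dual} and Jensen's inequality give
\[
\sigma^2\int_0^t\!\!\int\psi_x^2m=\int\chi^2m(t)-\int\psi(\cdot,0)^2m_0\le\int\chi^2m(t)-\Big(\int\chi m(t)\Big)^2 .
\]
Apply the Cauchy--Schwarz inequality and let $\chi\uparrow1$.
\end{proof}

\begin{proposition}\label{nondeg}
Every solution with $0\le\eps<\eps_*$ is nondegenerate.
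\end{proposition}

\begin{proof}
It suffices to show that $h=0$. This is clear for $\eps=0$, so let $\eps>0$. Put $\dot Q=\int(F\mu+fm)$. We have $\cL w=rw-Fh$, so \eqref{dual} with $\phi=e^{-rt}w$ gives $\av{h\int F\mu}_0=-\av{\int w_xfm}_0$. Therefore
\begin{equation}\label{mono}
\av{h\dot Q}_0=2\av I_0 .
\end{equation}
Equation \eqref{lin}(iii) is the linearization of \eqref{price2}, namely
\[
2h+\eps\xi B=0,\qquad B:=2\dot Q+(\rho-\eta)h+(\dot\rho-\dot\eta)a .
\]
As $0\le\xi\le1$, we have $hB=-\frac{\eps\xi}{2}B^2\le-\frac2\eps h^2$. Together with \eqref{mono}, this yields
\begin{equation}\label{key}
\big\langle\big(\tfrac2\eps+\rho-\eta\big)h^2\big\rangle_0+4\av I_0\le\av{ah(\dot\eta-\dot\rho)}_0 .
\end{equation}
If $\rho=\eta$, the right side vanishes and $h=0$. This case is the linearized form of the uniqueness argument in \cite{GM}.

Let $\rho=1$. Use Young's inequality, Lemma \ref{mass}, the bound $\frac{1-\eta}{2/\eps+1-\eta}\le\frac\eps{2+\eps}$, and Fubini's theorem:
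\[
4\av I_0\le\Big\langle\frac{a^2\dot\eta^2}{4(2/\eps+1-\eta)}\Big\rangle_0
\le\frac{\eps}{4\sigma^2(2+\eps)}\int_0^Te^{-rs}I(s)\av{a^2\eta}_s\,ds .
\]
Since $\eps<\eps_*$, Proposition \ref{energy}(a) or (b) gives $\frac\eps{2+\eps}\sup_s\av{a^2\eta}_s<16\sigma^2$. Hence $I=0$. Then $\dot\eta=0$ by Lemma \ref{mass}, and $h=0$ by \eqref{key}.
\end{proof}

For larger $\eps$ we use the local structure of the zero set of $\cG$.

\begin{lemma}\label{arcs}
Let $\eps_1>-\frac12$. For small $d>0$, the nondegenerate zeros of $\cG$ with $0<|\eps-\eps_1|<d$ form a finite, even number of disjoint graphs, each over $(\eps_1-d,\eps_1)$ or $(\eps_1,\eps_1+d)$. On each graph, $a$ is a convergent power series in $|\eps-\eps_1|^{1/p}$ for some integer $p\ge1$.
\end{lemma}

\begin{proof}
Let $\cG(\eps_1,a_1)=0$ and $n=\dim\ker D_a\cG(\eps_1,a_1)$. Lyapunov--Schmidt reduction identifies the nearby zeros, analytically, with those of a real analytic map $g(\eps,z)\in\mathbb R^n$, where $z\in\mathbb R^n$. The nondegenerate zeros are those at which $\Delta:=\det D_zg\ne0$.

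Complexify $g$. We use two classical facts \cite[\S\S5--6]{Ch}. A germ of a complex analytic set has finitely many irreducible components, each of pure dimension. An irreducible germ of a curve has an injective holomorphic parametrization by a disc (its normalization), unique up to a change of coordinate.

Consider a component of $\{g=0\}$ on which $\Delta\not\equiv0$. By the implicit function theorem it is a curve on which $\eps$ is not constant. Near the base point, and except at that point, it meets neither $\{\Delta=0\}$ nor any other component. Complex conjugation permutes these curves, so a curve that is not invariant has no real point other than the base point. On an invariant curve, conjugation lifts to an antiholomorphic involution of the parameter, which is $s\mapsto\bar s$ in a suitable coordinate. The real points are then those with $s$ real. A further real change of coordinate gives $\eps-\eps_1=\pm s^p$. So each invariant curve contributes exactly two graphs, $s>0$ and $s<0$, and both tend to $a_1$.

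By Proposition \ref{compact}, finitely many such neighborhoods contain all zeros with $\eps$ close to $\eps_1$. Graphs with different limits $a_1$ are disjoint for small $d$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\emph{Step 1: parts (a) and (c).} By the analytic implicit function theorem, the zeros of $\cG$ near a nondegenerate zero form the graph of an analytic function of $\eps$. Propositions \ref{compact} and \ref{nondeg} then show that the number of solutions is finite and locally constant on $[0,\eps_*)$. At $\eps=0$ the only zero is $a=1$. This proves existence, uniqueness and analyticity. The derivative $\partial_\eps^k(u,m)$ solves the $k$ times differentiated system, and the difference of two solutions of that system solves \eqref{lin}. This proves (a).

Let $n(\eps)$ be the number of nondegenerate solutions. By Lemma \ref{arcs}, $n$ is finite and constant just to the left and just to the right of any $\eps_1\ge0$, and the two values have the same parity. So $n$ is locally constant off a locally finite set $\Sigma$. It is odd there because $n=1$ near $0$. Proposition \ref{compact} gives existence on $\Sigma$. This proves (c).

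\medskip
\emph{Step 2: norms adapted to the monopoly problem.} Let $\cL_0$ be the operator $\cL$ at $\eps=0$. Let $dX=-F^{[0]}(X,s)\,ds+\sigma\,dB$ with $X_t=x$, where $B$ is a Brownian motion. Let $\tau$ be the minimum of $T$ and the hitting time of $0$. Define
\[
\|f\|_{1,*}=\sup_{x,t}\E\int_t^\tau|f(X_s,s)|\,ds,\qquad\|f\|_{2,*}=\|f^2\|_{1,*}^{1/2}.
\]
Then $\|fg\|_{1,*}\le\|f\|_{2,*}\|g\|_{2,*}$. If $f$ depends only on $t$, then $\|f\|_{2,*}\le\|f\|_{L^2}$.

Suppose that $\phi\in\cU$ has zero boundary and terminal values, and that $\cL_0\phi-\lambda\phi=-f$ with $\lambda\ge0$. Then
\begin{equation}\label{bmo}
\|\phi\|_\infty\le\|f\|_{1,*},\qquad\|\phi_x\|_{2,*}\le\frac{\sqrt2}{\sigma}\|f\|_{1,*}.
\end{equation}
The first bound follows from the Feynman--Kac formula. The second follows from It\^o's formula, because $\cL_0(\phi^2)\ge\sigma^2\phi_x^2-2|\phi f|$.

Put $V=(T+4\|u_T\|_\infty)^{1/2}$. It\^o's formula, \eqref{Lu} and $u^{[0]}\ge0$ give $\|u_x^{[0]}\|_{2,*}\le V$. Also $\|a^{[0]}\|_{L^2}=\sqrt T\le V$, and hence $\|F^{[0]}\|_{2,*}\le V$.

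\medskip
\emph{Step 3: majorants.} Fix $N$, and for $z\ge0$ let
\[
A=\sum_{k=1}^N\|a^{[k]}\|_{L^2}z^k,\qquad W=\sum_{k=1}^N\|u^{[k]}_x\|_{2,*}z^k,\qquad
\Phi=\sum_{k=1}^N\|F^{[k]}\|_{2,*}z^k\le\frac{A+W}2 .
\]
For $k\ge1$, the function $u^{[k]}$ has zero data and solves
\[
\cL_0u^{[k]}-ru^{[k]}=-F^{[0]}a^{[k]}-\sum_{0<j<k}F^{[j]}F^{[k-j]} .
\]
By \eqref{bmo},
\begin{equation}\label{maj1}
\sum_{k=1}^N\|u^{[k]}\|_\infty z^k\le VA+\Phi^2,\qquad W\le\frac{\sqrt2}\sigma(VA+\Phi^2).
\end{equation}
Next write \eqref{price} as
\begin{equation}\label{price3}
a=1+\frac{\eps\xi}2\Big(\int Gm-\vartheta a\Big),
\end{equation}
where $(G,\vartheta)=(u_x,1)$ if $\rho=1$, and $(G,\vartheta)=(u_x-a,0)$ if $\rho=\eta$.

We estimate $\int Gm$ by duality. Take $\zeta\in C_c^\infty(0,T)$ with $\|\zeta\|_{L^2}\le1$, and solve $\cL\psi=-\zeta G$ with zero boundary and terminal values. By Schauder theory and a Neumann series, $\psi\in\cU$ is analytic near $\eps=0$. Its coefficients satisfy
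\[
\cL_0\psi^{[k]}=-f_k,\qquad f_k=\zeta G^{[k]}-\sum_{j=1}^kF^{[j]}\psi_x^{[k-j]} .
\]
Let $s_k=\sup_\zeta\|f_k\|_{1,*}$. By \eqref{bmo},
\[
s_k\le\|G^{[k]}\|_{2,*}+\frac{\sqrt2}\sigma\sum_{j=1}^k\|F^{[j]}\|_{2,*}\,s_{k-j},
\]
so each $s_k$ is finite. Formula \eqref{dual} gives $\int_0^T\zeta\int Gm=\int\psi(\cdot,0)m_0$. Hence $\|(\int Gm)^{[k]}\|_{L^2}\le s_k$, again by \eqref{bmo}. With $S=\sum_{k=0}^Ns_kz^k$, the recursion and \eqref{price3} give
\begin{equation}\label{maj2}
S\le2V+A+W+\frac{\sqrt2}\sigma\Phi S,\qquad A\le\frac z2(S+V+A).
\end{equation}

Let $\kappa=\min\{\sigma,V\}$, so that $R=\kappa^2/(20V^2)$. Suppose that for some $z\le R$,
\begin{equation}\label{boot}
A\le\frac{\kappa^2}{8V},\qquad W\le\frac\kappa4 .
\end{equation}
Then $\Phi\le3\kappa/16$, so $\sqrt2\,\Phi/\sigma\le1/3$ and $VA+\Phi^2\le\kappa^2/6$. By \eqref{maj1}, $W\le\sqrt2\,\kappa/6<\kappa/4$. By \eqref{maj2}, $S\le\frac32\cdot\frac{19}8V$. Thus $S+V+A<5V$ and $A<\kappa^2/(8V)$. Both inequalities in \eqref{boot} are therefore strict. They hold at $z=0$, so by continuity they hold at $z=R$. Letting $N\to\infty$ in \eqref{maj1} gives
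\begin{equation}\label{usum}
\sum_{k\ge1}\|u^{[k]}\|_\infty R^k\le\sigma^2/6 .
\end{equation}

\medskip
\emph{Step 4: part (b).} Fix $t_1\in(0,T]$ and $\chi\in C_c^\infty(0,\infty)$ with $|\chi|\le1$. Now let $\psi$ solve $\cL\psi=0$ on $[0,t_1]$, with $\psi(0,\cdot)=0$ and $\psi(\cdot,t_1)=\chi$. It\^o's formula for $(\psi^{[0]})^2$ gives $\|\psi_x^{[0]}\|_{2,*}\le1/\sigma$ on this time interval. Put $s_0=1$. For $k\ge1$ define $s_k$ as in Step 3, with $\zeta=0$ and the supremum taken over $t_1$ and $\chi$. The same recursion gives $S\le1+\frac13S$ at $z=R$. Since $\int\chi m(t_1)=\int\psi(\cdot,0)m_0$, we conclude that
\begin{equation}\label{msum}
\sum_{k\ge1}\|m^{[k]}\|_{L_t^\infty L_x^1}R^k\le1/2 .
\end{equation}
We have $R<\eps_*$, because $\Lambda\le V^2$. By (a), the identity theorem and continuity, the sum of \eqref{series} equals the solution on $[0,R]$. Part (b) follows from \eqref{usum} and \eqref{msum}.\qed

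\begin{remark}\rm
The coefficients at $\eps=0$ give the equilibrium for \emph{every} $\eps\in[0,\eps_*)$, through
\[
(u,m)=\lim_{\delta\downarrow0}\sum_{k\ge0}\frac{\eps^k}{\Gamma(1+\delta k)}\big(u^{[k]},m^{[k]}\big)\qquad\text{in }\cU\times\cM .
\]
Indeed, the solution extends holomorphically to a convex neighborhood of $[0,\eps]$. Take a convex contour around $[0,\eps]$ in it. The sum equals $\frac1{2\pi i}\oint(u,m)(z)E_\delta(\eps/z)\,dz/z$, where $E_\delta(z)=\sum z^k/\Gamma(1+\delta k)$. By a theorem of Mittag-Leffler \cite[\S\S4.11, 8.10]{Ha}, $E_\delta(z)\to(1-z)^{-1}$ locally uniformly on $\mathbb C\setminus[1,\infty)$. Cauchy's formula gives the claim.
\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{sec:ex}

In both examples we show that all solutions lie close to an S-shaped curve, and then apply the following observation.

\begin{lemma}\label{fold}
Let $\Psi:\mathbb R\to\mathbb R$ be continuous, with $\Psi\le0$ on $(-\infty,0]$, $\Psi(0)=0$, and $\Psi(1)>\Psi(s_1)$ for some $s_1>1$. Put $k_1=2+\max_{[0,s_1]}\Psi$. If $\omega>0$ is small, no continuous function $s:[0,k_1]\to\mathbb R$ with $s(0)=0$ satisfies $|\Psi(s(k))-k|\le\omega$ for all $k$.
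\end{lemma}

\begin{proof}
For $\omega\le1$, such a function has $s(k_1)>s_1$. So there are $k'<k''$ with $s(k')=1$ and $s(k'')=s_1$. Then $\Psi(1)-\omega\le k'<k''\le\Psi(s_1)+\omega$, which is false for small $\omega$.
\end{proof}

Throughout this section $r=\sigma^3\le1$, $T\le2$, $\|u_T\|_\infty\le8$ and $|\eps|\le\frac12$. By Proposition \ref{energy}(c), \eqref{aP} and \eqref{ubound}, every solution satisfies
\begin{equation}\label{unif}
\|a-1\|_{L^2}\le C|\eps|,\qquad0\le u\le C,\qquad\int_0^T\!\!\int F^2m\le C,
\end{equation}
with an absolute constant $C$.

Let $\WW_x$ be the law of $X=x+\sigma B$ on $[0,T]$, and let $\tau$ again be the minimum of $T$ and the hitting time of $0$. Define $\PP_x=Z\,\WW_x$ and $\PP=\int\PP_x\,m_0(x)\,dx$, where
\[
Z=\exp\Big(-\frac1{\sigma^2}\int_0^\tau F\,dX-\frac1{2\sigma^2}\int_0^\tau F^2dt\Big).
\]
By Girsanov's theorem, $X$ has drift $-F$ up to time $\tau$ under $\PP$. So $m(\cdot,t)$ is the density of $X_t$ on the paths that have not hit $0$. It\^o's formula gives $du=u_x\,dX+(ru-F^2)\,dt$, that is,
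\[
-2F\,dX-F^2dt=du-a\,dX-ru\,dt .
\]
Since $r=\sigma^3$ and $0\le u\le C$, we obtain a form of the Cole--Hopf transformation:
\begin{equation}\label{gibbs}
Z=c_x\big(1+O(\sigma)\big)\exp\Big(\frac{u_T(X_\tau)-X_\tau}{2\sigma^2}-\frac1{2\sigma^2}\int_0^\tau(a-1)\,dX\Big).
\end{equation}
Here $c_x$ is a normalizing constant, and $O(\sigma)$ is uniform over paths.

\subsection{A small radius of convergence}
Let $T=1$ and $\xi(t)=1-t$. Let $m_0$ be a smooth density supported in $[7,7+\sigma^3]$. Put
\[
\bar u(x)=2\sigma^2\log\big(1+100\,e^{(x-27/4)/(2\sigma^2)}\big).
\]
This function is $1$-Lipschitz, and it is exponentially small in $C^1([0,1])$. For small $\sigma$ we may therefore choose a smooth $1$-Lipschitz $u_T$ with values in $[0,8]$ that equals $x$ near $0$, equals $\bar u$ on $[1,13]$, and is constant for large $x$. These data are admissible.

Let $\Psi(s)=16s(1+100e^{-s})$. Then $\Psi(1)>\Psi(3)$; let $k_1$ be given by Lemma \ref{fold}. Consider any solution with $\eps=-k\sigma^2$, $0\le k\le k_1$, and put
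\[
h=\frac{a-1}{\sigma^2},\qquad s=\frac14\int_0^1h\,dt,\qquad\theta=\frac{e^s}{e^s+100}.
\]
By \eqref{unif}, $\|h\|_{L^2}\le C$. Below, $o(1)$ refers to $\sigma\to0$, uniformly over these solutions and over $x\in\operatorname{supp}m_0$.

By \eqref{gibbs}, up to a factor $1+O(\sigma)$, the density $Z$ is proportional to
\[
\exp\Big(\frac{u_T(X_\tau)-X_\tau+x}{2\sigma^2}\Big)\exp\Big(-\frac12\int_0^\tau h\,dX\Big).
\]
Replacing $(u_T,\tau)$ by $(\bar u,1)$ changes this expression by $o(1)$ in $L^1(\WW_x)$. To see this, let $D=\sup_t|X_t-x|$. Nothing changes on $\{D\le5\}$. In both versions the first factor is at most $e^{(1+2D)/(2\sigma^2)}$, and the second is bounded in $L^2(\WW_x)$. Finally, $\WW_x(D>d)\le2e^{-d^2/(2\sigma^2)}$ implies that $\mathbf 1_{D>5}\,e^{(1+2D)/(2\sigma^2)}\to0$ in $L^2(\WW_x)$.

Let $\WW_x'$ be the law of $x-t/2+\sigma B_t$. Then
\[
\exp\Big(\frac{\bar u(X_1)-X_1+x}{2\sigma^2}\Big)=e^{1/(8\sigma^2)}\Big(\frac{d\WW_x'}{d\WW_x}+100+O(\sigma)\Big).
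\]
The factor $\exp(-\frac12\int_0^1h\,dX)$ is $1+o(1)$ in $L^1(\WW_x)$ and $e^s+o(1)$ in $L^1(\WW'_x)$. Consequently
\[
\PP_x=\theta\,\WW_x'+(1-\theta)\WW_x+o(1)\qquad\text{in total variation.}
\]
In particular $\eta=1+o(1)$ uniformly in $t$. The random variable $\int_0^\tau\xi\,dX$ has bounded second moment under the mixture, and also under $\PP$ by \eqref{unif}. Hence
\[
\int_0^1\xi Q\,dt=-\E^{\PP}\int_0^\tau\xi\,dX=\frac\theta4+o(1).
\]
Integrating \eqref{price2} in time gives $4s=k\theta/4+o(1)$ for either choice of $\rho$. Since $\theta$ is bounded below, $\Psi(s)=k+o(1)$. By Lemma \ref{fold}, for small $\sigma$ there is no continuous family of solutions on $[-k_1\sigma^2,0]$.

Let $(\eps_1,0]\subset(-\frac12,0]$ be the largest interval to which the branch $a(\eps)$ through $\eps=0$ continues analytically in $\cA$. The continuation consists of zeros of $\cG$, so $\eps_1\ge-k_1\sigma^2$. By the analytic Fredholm theorem, $D_a\cG$ is invertible along the branch outside a discrete subset of $(\eps_1,0]$. So the branch meets one of the graphs of Lemma \ref{arcs} at uncountably many points, and therefore coincides with it. Thus near $\eps_1$ the triple $(a,u,m)$ is a convergent power series in $(\eps-\eps_1)^{1/p}$ with values in $\cA\times\cU\times\cM$.

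Suppose the radius of \eqref{series} in $L^\infty\times L^\infty_tL^1_x$ exceeded $|\eps_1|$. Then $(u,m)$ would be analytic at $\eps_1$ in that space, so its coefficients of non-integer powers of $\eps-\eps_1$ would vanish. By \eqref{price}, the same would be true of $a$. The branch would then continue past $\eps_1$, a contradiction. This proves (a).

\subsection{A fold at positive $\eps$}
Let $\rho=1$ and $T=2$. In this example the firms start with very little stock, and they either exit early or stay to the end. Each exit lowers the later price by \eqref{price2}, which encourages further exits.

\emph{Step 1: the limiting curve.} Let $p(y,z)=(2\pi)^{-1/2}(e^{-(y-z)^2/2}-e^{-(y+z)^2/2})$, the density at time $1$ of Brownian motion killed at $0$. As $y\downarrow0$,
\[
p(y,z)/y\to n(z):=\sqrt{2/\pi}\,ze^{-z^2/2}\qquad\text{boundedly and in }L^1(dz).
\]
Let $\gamma:[0,\infty)\to(0,1]$ be smooth, with $\log\gamma$ concave, zero near $0$, and affine with negative slope for large $y$. For $h\in L^2(1,2)$ define
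\[
\cZ(h)=\int_0^\infty n(z)\,\E\Big[Y_\tau\gamma(Y_\tau)\exp\Big(-\frac12\int_1^\tau h\,dY\Big)\Big]dz ,
\]
where $Y$ is a standard Brownian motion started from $z$ at time $1$, and $\tau$ is the minimum of $2$ and its hitting time of $0$. The function $y\gamma(y)$ is bounded, and the $q$-th moment of the exponential is at most $e^{q^2\|h\|_{L^2}^2/8}$. By It\^o's isometry, the positive functional $\cZ$ is Lipschitz on bounded subsets of $L^2$.

For constant $h=-s$ with $s>0$,
\[
\cZ(-s)=\int_0^\infty\!\!\int_0^\infty n(z)p(y,z)\,y\gamma(y)\,e^{s(y-z)/2}\,dy\,dz .
\]
Replace $\gamma$ by $\gamma(\cdot/\ell)$ and let $\ell\downarrow0$. By dominated convergence, $\ell^{-3}\cZ(-s)$ tends to $c\int_0^\infty n(z)^2e^{-sz/2}dz$, with $c>0$ independent of $s$. This limit is $O(s^{-3})$ as $s\to\infty$. So we can fix $s_1>1$, and then $\gamma$, such that $\cZ(-1)>s_1\cZ(-s_1)$.

Next fix $\xi\in C_c^\infty(1,2)$ with $0\le\xi\le1$, so close to $1$ in $L^2(1,2)$ that $\cZ(-\xi)>s_1\cZ(-s_1\xi)$. Finally fix $N$ so large that
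\[
\Psi(s)=s\big(1+N\cZ(-s\xi)\big)
\]
satisfies $\Psi(1)>\Psi(s_1)$. Let $k_1$ be given by Lemma \ref{fold}.

\emph{Step 2: the data.} Let $\delta>0$ be small, and let $\sigma$ be small depending on $\delta$. Take a smooth density $m_0$ supported in $[\sigma\delta,\sigma(\delta+\delta^2)]$. Fix a smooth concave nondecreasing function $\Theta$ with $\Theta(v)=v$ on $[0,\frac12]$ and $\Theta$ constant on $[1,\infty)$. Put
\[
g(y)=(1+Ny/\delta)\gamma(y),\qquad u_T(x)=\Theta\big(x+2\sigma^2\log g(x/\sigma)\big).
\]
The argument of $\Theta$ is concave, and its derivative lies in $[\frac12,2]$ for small $\sigma$. So $u_T$ is concave and nondecreasing, with values in $[0,1]$. The compatibility conditions for $u_T$ amount to $g(0)=1$ and $g''(0)=0$, which hold. The function
\[
g_\sigma(y)=\exp\Big(\frac{u_T(\sigma y)-\sigma y}{2\sigma^2}\Big)
\]
satisfies $0\le g_\sigma\le g$, with equality for $y\le1/(4\sigma)$. Hence $g_\sigma\to g$ uniformly as $\sigma\to0$.

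\emph{Step 3: location of the solutions.} Consider any solution with $\eps=2k\sigma$, $0\le k\le k_1$, and put
\[
Y=X/\sigma,\qquad h=\frac{a-1}\sigma,\qquad\theta=1-\eta(1),\qquad\cE=\exp\Big(-\frac12\int_0^\tau h\,dY\Big).
\]
Now $o(1)$ refers to the limit $\sigma\to0$ followed by $\delta\to0$, uniformly over these solutions and over $x\in\operatorname{supp}m_0$. We have $h=0$ on $[0,1]$, and $\|h\|_{L^2}\le C$ by \eqref{unif}. Thus $\cE$ is bounded in $L^2(\WW_x)$, independently of $\delta$ and $\sigma$. By \eqref{gibbs},
\begin{equation}\label{Z}
Z=\big(1+O(\sigma)\big)\frac{g_\sigma(Y_\tau)\cE}{\E^{\WW_x}[g_\sigma(Y_\tau)\cE]} .
\end{equation}
Under $\WW_x$, the path hits $0$ before time $1$ with probability $1-O(\delta)$. On this event $\cE=\gamma(Y_\tau)=g_\sigma(Y_\tau)=1$. The Cauchy--Schwarz inequality gives $\E^{\WW_x}[\gamma(Y_\tau)\cE]=1+O(\delta^{1/2})$. The Markov property at time $1$ gives $\delta^{-1}\E^{\WW_x}[Y_\tau\gamma(Y_\tau)\cE]=\cZ(h)+o(1)$. So the denominator in \eqref{Z} is $1+N\cZ(h)+o(1)$, and
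\begin{equation}\label{theta}
\theta\big(1+N\cZ(h)\big)=1+o(1).
\end{equation}
On the paths that first hit $0$ during $(1,2]$, the numerator in \eqref{Z} is $\cE$. These paths have $\WW_x$-probability $O(\delta)$, hence $\PP$-probability $O(\delta^{1/2})$. Therefore $\eta=1-\theta+o(1)$ uniformly on $[1,2]$.

By Jensen's inequality and \eqref{Z},
\[
\frac1{2\sigma^2}\E^{\PP_x}\int_0^\tau F^2dt=\E^{\PP_x}\log Z\le\log\E^{\WW_x}Z^2\le C_\delta .
\]
Thus $\|Q\|_{L^2}^2\le2C_\delta\sigma^2$, and $P=a\eta-2Q=\eta+o(1)$ in $L^2$. Equation \eqref{price} now gives
\[
h=\frac{2k\xi(P-1)}{2+\eps\xi}=-k\theta\xi+o(1)\qquad\text{in }L^2 .
\]
Insert this in \eqref{theta} and multiply by $k$ to obtain $\Psi(k\theta)=k+o(1)$.

Fix $\delta$ small enough. For all small $\sigma$, Lemma \ref{fold} with $s=k\theta$ excludes a continuous family of solutions on $[0,2k_1\sigma]$. A solution exists for each such $\eps$ by Theorem \ref{main}(c). If it were always unique, it would be continuous in $\eps$ by Proposition \ref{compact}. This proves (b).\qed

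\appendix
\section{Proofs of the parabolic lemmas}\label{app}

Let $S_t$ be the Dirichlet semigroup of $\frac{\sigma^2}2\partial_x^2$ on $(0,\infty)$. Its explicit kernel shows that $\partial_xS_t$ and $S_t\partial_x$ have norm at most $Ct^{-1/2}$ on $L^1$ and on $L^\infty$.

\begin{proof}[Proof of Lemma \ref{FP}]
Schauder theory gives the solution in $\cU$ and its estimate. As in \cite[Proposition 2.1]{GL}, Duhamel's formula reads
\[
\mu(t)=S_t\mu_0+\int_0^tS_{t-s}\partial_x(F\mu+\nu)(s)\,ds .
\]
This weakly singular Volterra equation has a unique bounded solution. Its Neumann series converges in both $L^\infty$ and $C([0,T];L^1)$, with bounds depending only on $\sigma$, $T$ and $\|F\|_\infty$. To obtain \eqref{dual}, multiply the equation by $\phi\,\chi(x/n)$, where $\chi$ is compactly supported and equals $1$ near $0$. Then integrate by parts and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{given}]
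Let $L=\max\{\|a\|_\infty,\|u_T'\|_\infty\}$ and $K=Le^{2M/\sigma^2}$. Replace $F^2$ in \eqref{sys}(i) by $H(F)$, where $H$ is smooth and globally Lipschitz, $0\le H(v)\le v^2$, and $H(v)=v^2$ for $|v|\le K$. Picard iteration in Duhamel's formula gives a solution with $u$ and $u_x$ bounded. As the source is bounded, $u_x\in C^{\alpha,\alpha/2}$. Schauder theory then gives $u\in\cU$. Comparison with $0$ and with $\|u_T\|_\infty+\frac14\int_t^Ta^2$ yields $0\le u\le M$.

Let $b(x)=\frac{\sigma^2}2\log(1+2Kx/\sigma^2)$, and define $\ell$ by $b(\ell)=M$. On $[0,\ell]$ we have $b'=Ke^{-2b/\sigma^2}\ge L$. Hence $b\ge u_T$ there, and
\[
\tfrac{\sigma^2}2b''=-(b')^2\le-\tfrac14(a-b')^2 .
\]
By comparison, $u(d,t)\le b(d)\le Kd$ for $0\le d\le\ell$. The maximum principle for $u(x+d,t)-u(x,t)$ gives $|u_x|\le K$. So $|F|\le K$, and the truncation is inactive. Uniqueness follows from comparison. Lemma \ref{FP} gives $m$, and the strong maximum principle gives $m\ge0$ and $\eta>0$.

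The left side of \eqref{sys}(i) is a continuous polynomial in $(a,u)$. When $u$ has the prescribed data, it takes values in $\{f\in C^{\alpha,\alpha/2}:f(0,T)=0\}$. Its derivative in $u$ is an isomorphism by Schauder theory, so $u$ is analytic in $a$. Now fix $\bar a$, with corresponding $\bar F$ and $\bar m$. Then $m-\bar m$ solves the problem of Lemma \ref{FP} with drift $\bar F$, $\mu_0=0$ and $\nu=(F-\bar F)m$. A Neumann series in $\{m\in\cM:m(0,\cdot)=0,\ m_x(0,0)=0\}$ shows that $m$ is analytic in $a$.

Taking $\phi=1$ in \eqref{dual} gives the formula for $\eta'$, and hence $\eta\le1$. For $P'$, take $\phi=(u(x+d,t)-u(x,t))/d$. It satisfies $\cL\phi=r\phi-\frac d4\phi_x^2$ and $|\phi_x|\le\|u_{xx}\|_\infty$. Integrate \eqref{dual} in time and let $d\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLS} J. Berry, O. Ley and F. J. Silva, \emph{Approximation and perturbations of stable solutions to a stationary mean field game system}, arXiv:2402.16377.
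\bibitem{BC} A. Briani and P. Cardaliaguet, \emph{Stable solutions in potential mean field game systems}, NoDEA 25 (2018).
\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.
\bibitem{CLT} F. Camilli, M. Lauri\`ere and Q. Tang, \emph{Learning equilibria in Cournot mean field games of controls}, arXiv:2405.01812.
\bibitem{CS} P. Chan and R. Sircar, \emph{Bertrand and Cournot mean field games}, Appl. Math. Optim. 71 (2015), 533--569.
\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem{Ci} M. Cirant, \emph{On the existence of oscillating solutions in non-monotone mean-field games}, arXiv:1711.08047.
\bibitem{Da} E. N. Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. 27 (1973), 747--765.
\bibitem{GB} P. J. Graber and A. Bensoussan, \emph{Existence and uniqueness of solutions for Bertrand and Cournot mean field games}, Appl. Math. Optim. 77 (2018), 47--71.
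\bibitem{GIN} P. J. Graber, V. Ignazio and A. Neufeld, \emph{Nonlocal Bertrand and Cournot mean field games with general nonlinear demand schedule}, arXiv:2002.11055.
\bibitem{GL} P. J. Graber and M. Laurel, \emph{Parameter sensitivity analysis for mean field games of production}, arXiv:2108.10962.
\bibitem{GM} P. J. Graber and C. Mouzouni, \emph{Variational mean field games for market competition}, arXiv:1707.07853.
\bibitem{GS} P. J. Graber and R. Sircar, \emph{Master equation for Cournot mean field games of control with absorption}, J. Differential Equations 343 (2023), 816--909.
\bibitem{Ha} G. H. Hardy, \emph{Divergent Series}, Oxford University Press, 1949.
\bibitem{KP} D. Kramkov and S. Pulido, \emph{Stability and analytic expansions of local solutions of systems of quadratic BSDEs with applications to a price impact model}, arXiv:1410.6144.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.
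\bibitem{LMZ} H. Liu, C. Mou and S. Zhang, \emph{Inverse problems for mean field games}, arXiv:2205.11350.
\bibitem{Te} R. Tevzadze, \emph{Solvability of backward stochastic differential equations with quadratic growth}, Stochastic Process. Appl. 118 (2008), 503--515.
\end{thebibliography}

\end{document}
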